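# Boolean and free limit laws from the Schwarz lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** J.-C. Wang proved that the Boolean and free convolutions of an infinitesimal triangular array converge simultaneously, on the circle and on the line, and gave an explicit criterion for convergence. We give a short proof of both theorems, including convergence to Haar measure. The transforms of the two convolutions are values of one bounded holomorphic function of many variables at two nearby points. The Schwarz lemma compares these values with an error independent of the number of factors. No free limit theorem is assumed.

## 1. Statements and background

Convergence of measures is weak convergence. Sums, products and maxima over $k$ run over $1\le k\le k_n$.

### 1.1. The circle

For a probability measure $\mu$ on $\mathbb T$, define holomorphic functions $\eta_\mu$ and $B_\mu$ on the unit disc $\mathbb D$ by
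$$
\frac1{1-\eta_\mu(z)}=\int\frac{d\mu(\zeta)}{1-\zeta z},\qquad \eta_\mu(z)=zB_\mu(z).
$$
The integral has real part greater than $1/2$, so $|\eta_\mu|<1$, and $|B_\mu|\le1$ by the Schwarz lemma. The function $B_\mu$ determines $\mu$, and $\mu_n\to\mu$ implies $B_{\mu_n}\to B_\mu$ locally uniformly. If the first moment $B_\mu(0)$ is nonzero, put
$$
\Sigma_\mu(w)=\frac{\eta_\mu^{-1}(w)}{w}=\frac1{B_\mu(\eta_\mu^{-1}(w))}\qquad(w\text{ near }0). \tag{1}
$$
Multiplicative Boolean convolution, written $\odot$ here, multiplies the functions $B$ [F]. Free convolution $\boxtimes$ multiplies the functions $\Sigma$ [V].

A *parameter* is a pair $p=(\gamma,\sigma)$, where $\gamma\in\mathbb T$ and $\sigma$ is a finite positive measure on $\mathbb T$. Put
$$
Q_p(z)=\gamma\exp\Big(-\int\frac{1+\zeta z}{1-\zeta z}\,d\sigma(\zeta)\Big).
$$
There are infinitely divisible laws $\nu_\odot^p$ and $\nu_\boxtimes^p$ with $B=Q_p$ and $\Sigma=1/Q_p$ respectively [F, BV1]. This is the normalization of [BW1]. The arXiv version of [W] misprints $\gamma$ for $\bar\gamma$ in $\Sigma$, as the example $\Sigma_{\delta_\gamma}=\bar\gamma$ shows.

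We add one more parameter $\infty$, for which $Q_\infty=0$ and both laws are Haar measure. Convergence to a finite parameter is componentwise, and $(\gamma_n,\sigma_n)\to\infty$ means $\sigma_n(\mathbb T)\to\infty$.

Let $(\mu_{nk})$ be an infinitesimal array of probability measures on $\mathbb T$. Infinitesimality is equivalent to
$$
d_n:=\max_k\int|1-\zeta|\,d\mu_{nk}(\zeta)\longrightarrow0 .
$$
Given $\lambda_n\in\mathbb T$, set
$$
\beta_n=\delta_{\lambda_n}\odot\mu_{n1}\odot\cdots\odot\mu_{nk_n},\qquad
\rho_n=\delta_{\lambda_n}\boxtimes\mu_{n1}\boxtimes\cdots\boxtimes\mu_{nk_n}.
$$
Fix $\tau\in(0,\pi)$. Let $a_{nk}=\int_{|\arg\zeta|<\tau}\arg\zeta\,d\mu_{nk}$ and $b_{nk}=e^{ia_{nk}}$, and let $\mu_{nk}^\circ$ be the image of $\mu_{nk}$ under $\zeta\mapsto\bar b_{nk}\zeta$. Define $p_n=(\gamma_n,\sigma_n)$ by
$$
\gamma_n=\lambda_n\prod_k b_{nk}\exp\Big(i\int\Im\zeta\,d\mu_{nk}^\circ\Big),\qquad
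d\sigma_n=\sum_k(1-\Re\zeta)\,d\mu_{nk}^\circ .
$$

**Theorem 1** ([W, Theorems 3.4–3.6]). *For every parameter $p$, finite or not,*
$$
\beta_n\to\nu_\odot^p\iff\rho_n\to\nu_\boxtimes^p\iff p_n\to p .
$$
*Every cluster point of $(\beta_n)$ is some $\nu_\odot^p$, and every cluster point of $(\rho_n)$ is some $\nu_\boxtimes^p$. In particular, $(\beta_n)$ converges if and only if $(\rho_n)$ does.*

### 1.2. The line

For a finite measure $\mu$ on $\mathbb R$, let $G_\mu(z)=\int(z-t)^{-1}d\mu(t)$ on the upper half-plane $\mathbb C^+$. For a probability measure, put $F_\mu=1/G_\mu$ and $E_\mu(z)=z-F_\mu(z)$. Then $\Im E_\mu\le0$, and Boolean convolution $\uplus$ adds the functions $E$ [SW].

Let $\Gamma=\{w:\Im w>1,\ |w|<2\Im w\}$. The Voiculescu transform $\phi_\mu(w)=F_\mu^{-1}(w)-w$ is holomorphic for $w\in\Gamma$ with $\Im w$ large, and is $o(|w|)$ there. For large $y$,
$$
F_\mu\big(iy+\phi_\mu(iy)\big)=iy=F_\mu(iy)+\phi_\mu\big(F_\mu(iy)\big). \tag{2}
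$$
Free convolution $\boxplus$ adds the functions $\phi$ [BV2].

A parameter is now a pair $p=(\gamma,\sigma)$ with $\gamma\in\mathbb R$ and $\sigma$ a finite positive measure on $\mathbb R$. Put
$$
H_p(z)=\gamma+\int\frac{1+tz}{z-t}\,d\sigma(t),\qquad \Psi_p(u)=i\gamma u+\int L_u(t)\,d\sigma(t),
$$
where $L_u(t)=\big(e^{iut}-1-\frac{iut}{1+t^2}\big)\frac{1+t^2}{t^2}$ and $L_u(0)=-u^2/2$. There are laws $\nu_\uplus^p$, $\nu_\boxplus^p$, $\nu_*^p$ with, respectively, $E=H_p$, $\phi=H_p$, and Fourier transform $e^{\Psi_p}$ [SW, BV2, GK].

Let $(\mu_{nk})$ be an infinitesimal array on $\mathbb R$, that is,
$$
d_n:=\max_k\int\min(|t|,1)\,d\mu_{nk}(t)\longrightarrow0 .
$$
Given $c_n\in\mathbb R$, let $\beta_n,\rho_n,\alpha_n$ be the Boolean, free and classical convolutions of $\delta_{c_n},\mu_{n1},\dots,\mu_{nk_n}$. Let $a_{nk}=\int_{|t|<1}t\,d\mu_{nk}$, and let $\mu_{nk}^\circ$ be the image of $\mu_{nk}$ under $t\mapsto t-a_{nk}$. Define $p_n=(\gamma_n,\sigma_n)$ by
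$$
\gamma_n=c_n+\sum_k\Big(a_{nk}+\int\frac{t}{1+t^2}\,d\mu_{nk}^\circ\Big),\qquad
d\sigma_n=\sum_k\frac{t^2}{1+t^2}\,d\mu_{nk}^\circ .
$$

**Theorem 2** ([W, Theorem 5.3]). *For every parameter $p$,*
$$
\beta_n\to\nu_\uplus^p\iff\rho_n\to\nu_\boxplus^p\iff\alpha_n\to\nu_*^p\iff p_n\to p .
$$

### 1.3. Previous proofs

The classical part of Theorem 2 is due to Gnedenko [GK]. Bercovici and Pata [BP] proved the equivalence of the three limit theorems for identically distributed rows. Chistyakov and Götze [CG] treated free convolution of general arrays using subordination. Bercovici and Wang [BW1, BW2] proved the free statements on the circle and the line without subordination.

Wang [W] added the Boolean statements. His proof, with [BW1, BW2], is the simplest previous proof of the full theorems that I know. Its ingredients are:

- separate asymptotic expansions of the Boolean and free transforms of each factor ([W, Lemma 3.1], [BW1, Proposition 2.2]);
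- a centering inequality and a lemma for summing relative errors ([BW1, Lemma 4.1], [W, Lemma 2.1]);
- the free limit theorem [BW1, Theorem 4.3], and a separate argument for Haar measure that uses the free Khintchine theorem of [BB];
- on the line, further estimates uniform at infinity, needed for the continuity theorems for $\phi$ and $E$ ([W, Lemma 5.1, Proposition 5.2], [BW2, Lemmas 3.1, 3.2]).

Among later approaches, the wrapping map of Anshelevich and Arizmendi [AA] transfers results from the line to the circle, with the additive theory as input. Davis, Jekel and Wang [DJW] extend one direction of the identically distributed theorem to tree convolutions.

### 1.4. What is new

The new step is a direct comparison of the two convolutions. On the circle it reads
$$
\big|B_{\rho_n}(z)-B_{\beta_n}(\eta_{\rho_n}(z))\big|\le4d_n\qquad(|z|<1/4,\ d_n<1/6).
$$
This inequality and its analogue on the line (Propositions 5 and 7) need only Rouché's theorem and the Schwarz lemma. They involve no centering and no convergence hypothesis. I have not found them in the literature.

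As a result, we never expand a free transform, and in the Boolean and free parts we never sum errors over $k$. We use no subordination, no free limit or Khintchine theorem, and no continuity theorem for $\Sigma$ or $\phi$. Haar measure is covered by the same estimates as every other limit.

To identify the parameters $p_n$, whose definition involves centering, we keep two elementary ingredients of the earlier proofs. One is the classical centering estimate (Lemma 4). The other is the first-order term of the Boolean transform, written as in [W]. Both are derived below. Lemma 3 is a standard form of the Schwarz lemma on a polydisc. For a different recent use of the Schwarz–Pick lemma, in monotone limit theorems, see [SH].

## 2. Two lemmas

**Lemma 3.** *Let $\Omega$ be an open disc or half-plane, and let $f$ be holomorphic on $\Omega^N$ with $|f|\le M$. Let $y\in\Omega^N$ and $0\le\varepsilon<1$. If $|x_k-y_k|\le\varepsilon\operatorname{dist}(y_k,\partial\Omega)$ for every $k$, then*
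$$|f(x)-f(y)|\le2M\varepsilon.$$

*Proof.* Assume $\varepsilon>0$. The function $g(t)=f\big(y+t(x-y)/\varepsilon\big)-f(y)$ is holomorphic on $\mathbb D$, with $g(0)=0$ and $|g|\le2M$. By the Schwarz lemma, $|g(\varepsilon)|\le2M\varepsilon$. ∎

The bound does not depend on $N$. This is what replaces the summation of errors.

**Lemma 4.** *Let $X$ be a real random variable and $\tau>0$. Put $a=\mathbb E[X1_{|X|<\tau}]$ and $Y=X-a$, and assume $|a|\le\tau/2$. For $g(t)=\sin t$ or $g(t)=t/(1+t^2)$,*
$$
|\mathbb E\,g(Y)|\le C_\tau\,\mathbb E\frac{Y^2}{1+Y^2},
$$
*where $C_\tau$ depends only on $\tau$.*

*Proof.* The variable $Z=X1_{|X|<\tau}-a$ has mean zero. If $|X|<\tau$, then $Z=Y$, $|Y|\le2\tau$ and $|g(Y)-Z|\le Y^2$. Otherwise $|Y|\ge\tau/2$ and $|g(Y)-Z|\le1+\tau$. In both cases $|g(Y)-Z|\le C_\tau Y^2/(1+Y^2)$. Take expectations. ∎

## 3. Proof of Theorem 1

When working with a single row we drop the index $n$, and write $B_k,\eta_k$ for $B_{\mu_k},\eta_{\mu_k}$. The definition of $B_\mu$ gives $\int\zeta(1-\zeta z)^{-1}d\mu=B_\mu(z)/(1-\eta_\mu(z))$, and hence
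$$
1-B_\mu(z)=(1-\eta_\mu(z))\int\frac{1-\zeta}{1-\zeta z}\,d\mu(\zeta). \tag{3}
$$

**Proposition 5.** *If $d<1/6$, then $|B_\rho(z)-B_\beta(\eta_\rho(z))|\le4d$ for $|z|<1/4$.*

*Proof.* For $|z|\le1/2$, identity (3) gives $|1-B_k(z)|\le3d$. So $B_k(0)\neq0$ and $|\eta_k(z)-z|\le3d/2<1/4$.

Let $|w|<1/4$. By Rouché's theorem, $\eta_k(z)-w$ has exactly one zero $z_k(w)$ in $|z|<1/2$. The zero is simple, so it depends holomorphically on $w$. Moreover $z_k(0)=0$ and $|z_k(w)-w|\le3d/2$. Put
$$
f(z_1,\dots,z_{k_n})=\lambda\prod_kB_k(z_k),\qquad T(w)=f\big(z_1(w),\dots,z_{k_n}(w)\big).
$$
Then $|f|\le1$ on $\mathbb D^{k_n}$ and $f(w,\dots,w)=B_\beta(w)$. Lemma 3 with $\varepsilon=2d$ gives
$$|T(w)-B_\beta(w)|\le4d\qquad(|w|<1/4).$$

By (1), $T=1/\Sigma_\rho$ near $0$, that is, $B_\rho=T\circ\eta_\rho$ near $0$. Since $|\eta_\rho(z)|\le|z|$, this identity continues to all of $|z|<1/4$. Take $w=\eta_\rho(z)$. ∎

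**Proposition 6.** *Uniformly for $|w|\le1/2$, we have $B_{\beta_n}(w)=Q_{p_n}(w)+O(d_n)$. The implied constant depends only on $\tau$.*

*Proof.* Both functions are bounded by $1$, so we may assume that $d$ is small in terms of $\tau$. Put
$$r_k=\int\Im\zeta\,d\mu_k^\circ,\qquad s_k=\int(1-\Re\zeta)\,d\mu_k^\circ .$$
Then $|a_k|\le2d$ and $s_k\le\int|b_k-\zeta|\,d\mu_k\le3d$. Apply Lemma 4 to $X=\arg\zeta$ under $\mu_k$. Here $|Y|\le3\pi/2$, so $Y^2=O(1-\cos Y)$, and we obtain $r_k=O(s_k)$.

Let $x_k=B_{\mu_k^\circ}(w)=\bar b_kB_k(\bar b_kw)$. Since $|\bar b_kw-w|\le d$, Lemma 3 for the function $f$ above gives
$$
B_\beta(w)=\lambda\prod_kb_kx_k+O(d). \tag{4}
$$
Next put
$$
h_k=\int\frac{(1-w)(1-\zeta)}{1-\zeta w}\,d\mu_k^\circ
=-ir_k+\int\frac{1+\zeta w}{1-\zeta w}(1-\Re\zeta)\,d\mu_k^\circ .
$$
The equality follows from $(1-\zeta)^2=-2\zeta(1-\Re\zeta)$. The kernel $(1+\zeta w)/(1-\zeta w)$ has modulus at most $3$ and real part at least $1/3$. Thus $h_k=O(s_k)$ and $\Re h_k\ge s_k/3$. By (3),
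$$
1-x_k=\frac{1-wx_k}{1-w}\,h_k=h_k+\frac{w}{1-w}(1-x_k)h_k .
$$
The first equality gives $1-x_k=O(s_k)$. The second then gives $x_k=1-h_k+O(s_k^2)$. So $y_k=e^{-h_k}$ satisfies
$$
|x_k-y_k|=O(s_k^2)=O(ds_k),\qquad 1-|y_k|\ge1-e^{-s_k/3}\ge s_k/6 .
$$
Apply Lemma 3, with $\Omega=\mathbb D$ and $\varepsilon=O(d)$, to the product of the coordinates. Indices with $s_k=0$ are omitted, since there $x_k=y_k=1$. We get $\prod x_k=\prod y_k+O(d)$. As $\lambda\prod b_ky_k=Q_{p_n}(w)$, the claim follows from (4). ∎

**Proof of Theorem 1.** Suppose $p_n\to p$. Then $Q_{p_n}(w)\to Q_p(w)$ for $|w|\le1/2$. For $p=\infty$ this holds because $|Q_{p_n}(w)|\le e^{-\sigma_n(\mathbb T)/3}$. By Propositions 5 and 6, every cluster point $(\beta,\rho)$ of $(\beta_n,\rho_n)$ satisfies
$$
B_\beta=Q_p,\qquad B_\rho=Q_p\circ\eta_\rho\qquad\text{on }|z|<1/4 .
$$
The first identity says $\beta=\nu_\odot^p$. The second says $\rho=\nu_\boxtimes^p$, since it gives $B_\rho=0$ if $p=\infty$, and $\Sigma_\rho=1/Q_p$ by (1) otherwise. By compactness, $\beta_n\to\nu_\odot^p$ and $\rho_n\to\nu_\boxtimes^p$.

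Every sequence of parameters has a convergent subsequence, with limit $\infty$ allowed. Applying the previous paragraph to subsequences proves the assertion about cluster points.

Finally, each of $\nu_\odot^p$ and $\nu_\boxtimes^p$ determines $p$. Indeed, the first moment vanishes exactly when $p=\infty$. Otherwise the law determines $Q_p$, hence $\gamma=Q_p(0)/|Q_p(0)|$ and the Poisson integral $-\log|Q_p(\bar z)|$ of $\sigma$. So if $\beta_n\to\nu_\odot^p$ or $\rho_n\to\nu_\boxtimes^p$, every convergent subsequence of $(p_n)$ has limit $p$. Therefore $p_n\to p$. ∎

## 4. Proof of Theorem 2

We use the following classical facts.

**(a)** Let $\mu_n,\mu$ be finite positive measures with $\mu_n(\mathbb R)\to\mu(\mathbb R)$. Then $\mu_n\to\mu$ if and only if $G_{\mu_n}\to G_\mu$ pointwise on $\mathbb C^+$. Convergence on a set with an accumulation point in $\mathbb C^+$ suffices. This is the Stieltjes continuity theorem.

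**(b)** Cauchy transforms of probability measures are equicontinuous at each point of $\mathbb C^+$, since $|G_\mu'(z)|\le(\Im z)^{-2}$. Also $iyG_\mu(iy)\to1$ as $y\to\infty$, uniformly on any tight family.

**(c)** We have $\nu_*^{q_n}\to\nu_*^q$ if and only if $q_n\to q$ [GK, §19]. This continuity of the Lévy–Khintchine parametrization is used only for $\alpha_n$.

### 4.1. Boolean and free convergence are equivalent

**Proposition 7.** *If $d<1/60$, then $\phi_\rho$ extends to a holomorphic function $\Phi$ on $\Gamma$ with $\Im\Phi\le0$, and*
$$
\Big|\frac1{w-\Phi(w)}-G_\beta(w)\Big|\le\frac{60d}{\Im w}\qquad(w\in\Gamma). \tag{5}
$$

*Proof.* Fix $w\in\Gamma$ and let $v=\Im w$. On the disc $|z-w|\le v/2$ we have $\Im z>1/2$ and $|z|\le5v/2\le5\Im z$. Hence $|t/(z-t)|\le\min(2|t|,6)$ for real $t$. Integrating gives $|zG_k(z)-1|\le6d<1/2$, so
$$
|E_k(z)|=|z|\,\frac{|zG_k(z)-1|}{|zG_k(z)|}\le30dv<v/2 .
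$$
By Rouché's theorem, $F_k(z)-w=(z-w)-E_k(z)$ has exactly one zero $z_k(w)$ in this disc. The zero is simple and interior, so it depends holomorphically on $w$. It satisfies $z_k(w)-w=E_k(z_k(w))$.

For large $y$, uniqueness and (2) give $z_k(iy)=iy+\phi_{\mu_k}(iy)$. Therefore $\Phi(w)=c+\sum_kE_k(z_k(w))$ extends $\phi_\rho$. The function
$$
f_w(z_1,\dots,z_{k_n})=\Big(w-c-\sum_kE_k(z_k)\Big)^{-1}
$$
is bounded by $1/v$ on $(\mathbb C^+)^{k_n}$. It equals $G_\beta(w)$ at $(w,\dots,w)$ and $1/(w-\Phi(w))$ at $(z_k(w))_k$. Lemma 3 with $\varepsilon=30d$ gives (5). ∎

Discard finitely many rows so that $d_n<1/240$ for all $n$. For the rest of this subsection write $\beta=\nu_\uplus^p$ and $\rho=\nu_\boxplus^p$, so that $E_\beta=\phi_\rho=H_p$.

*Suppose $\beta_n\to\beta$.* By (5), $\Phi_n\to H_p$ pointwise on $\Gamma$. By (b), there is $y_0>1$ with $|iyG_{\beta_n}(iy)-1|<1/4$ for all $n$ and $y>y_0$. Then (5) gives $|\Phi_n(iy)|<\frac12|iy-\Phi_n(iy)|$, so $|\Phi_n(iy)|<y$. Thus $iy+\Phi_n(iy)\in\mathbb C^+$, and the identity
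$$F_{\rho_n}\big(iy+\Phi_n(iy)\big)=iy$$
from (2) continues analytically to all $y>y_0$.

Fix any sufficiently large $y$ and put $z=iy+H_p(iy)\in\mathbb C^+$. Equicontinuity gives $G_{\rho_n}(z)\to1/(iy)=G_\rho(z)$. These points $z$ trace a nonconstant curve, so $\rho_n\to\rho$ by (a).

*Suppose $\rho_n\to\rho$.* By (b), there is $y_0$ with $w_n:=F_{\rho_n}(iy)\in\Gamma$ for all $n$ and $y>y_0$. The identity $\Phi_n(w_n)=iy-w_n$ from (2) therefore continues analytically to all $y>y_0$.

Fix any sufficiently large $y$. Then $w_n\to w:=F_\rho(iy)$ and $\Phi_n(w_n)\to iy-w=H_p(w)$. By (5) and equicontinuity,
$$G_{\beta_n}(w)\to\frac1{w-H_p(w)}=G_\beta(w).$$
These points $w$ again trace a nonconstant curve, so $\beta_n\to\beta$.

### 4.2. Boolean convergence is equivalent to $p_n\to p$

We follow the proof of Proposition 6. Fix $w\in\mathbb C^+$, take $n$ large, and let constants depend on $w$. Put
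$$
r_k=\int\frac t{1+t^2}\,d\mu_k^\circ,\qquad s_k=\int\frac{t^2}{1+t^2}\,d\mu_k^\circ .
$$
Then $|a_k|\le d$ and $s_k\le2d$. Lemma 4 gives $r_k=O(s_k)$.

Let $x_k=E_{\mu_k^\circ}(w)=E_k(w+a_k)-a_k$. Lemma 3 for $f_w$ gives
$$
G_{\beta_n}(w)=\Big(w-c-\sum_k(a_k+x_k)\Big)^{-1}+O(d). \tag{6}
$$
Next put
$$
h_k=w^2G_{\mu_k^\circ}(w)-w=\int\frac{wt}{w-t}\,d\mu_k^\circ
=r_k+\int\frac{1+tw}{w-t}\,\frac{t^2}{1+t^2}\,d\mu_k^\circ .
$$
The kernel $(1+tw)/(w-t)$ is bounded in $t$. Its imaginary part is $-\Im w\,(1+t^2)/|w-t|^2\le-\kappa$ for some $\kappa=\kappa(w)>0$. Hence $h_k=O(s_k)$, $\Im h_k\le-\kappa s_k$, and
$$
x_k=\frac{wh_k}{w+h_k}=h_k+O(ds_k).
$$
As a function of variables $x_k$ in the lower half-plane, the main term of (6) is holomorphic and bounded by $1/\Im w$. By Lemma 3 we may replace all $x_k$ by $h_k$ at a total cost of $O(d)$. Indices with $s_k=0$ are omitted, since there $x_k=h_k=0$. This yields
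$$
G_{\beta_n}(w)=\frac1{w-H_{p_n}(w)}+O(d_n).
$$
By (a), $\beta_n\to\nu_\uplus^p$ if and only if $H_{p_n}\to H_p$ pointwise on $\mathbb C^+$. This is equivalent to $p_n\to p$, by (a) and the identities
$$
H_p(i)=\gamma-i\sigma(\mathbb R),\qquad H_p(w)=\gamma-w\,\sigma(\mathbb R)+(1+w^2)G_\sigma(w).
$$

### 4.3. Classical convergence is equivalent to $p_n\to p$

For completeness we include the classical argument by accompanying laws [GK]. Let $S_n=\sigma_n(\mathbb R)=\sum_ks_k$. Uniformly for $u$ in a bounded set, $L_u(t)$ is bounded in $t$, so
$$
\widehat{\mu_k^\circ}(u)-1=iur_k+\int L_u(t)\frac{t^2}{1+t^2}\,d\mu_k^\circ=O(s_k).
$$
Since $1+x=e^{x+O(|x|^2)}$ for small $x$, for large $n$ we have
$$
\widehat{\alpha_n}(u)=\exp\big(\Psi_{p_n}(u)+O(d_nS_n)\big). \tag{7}
$$
If $p_n\to p$, then $S_n$ is bounded. It is also bounded if $\alpha_n\to\nu_*^p$. Indeed, by (7),
$$
-\int_0^1\log|\widehat{\alpha_n}(u)|\,du=\int\Big(1-\frac{\sin t}t\Big)\frac{1+t^2}{t^2}\,d\sigma_n(t)+O(d_nS_n).
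$$
The integrand on the right is bounded below by a positive constant. The left side converges, because $\widehat{\alpha_n}$ converges uniformly on $[0,1]$ to a function without zeros.

Under either hypothesis, then, (7) gives $\widehat{\alpha_n}-e^{\Psi_{p_n}}\to0$ pointwise. Lévy's continuity theorem and (c) show that each hypothesis implies the other. This completes the proof of Theorem 2. ∎

## References

[AA] M. Anshelevich and O. Arizmendi, *The exponential map in non-commutative probability*, Int. Math. Res. Not. (2017).

[BB] S. T. Belinschi and H. Bercovici, *Hinčin's theorem for multiplicative free convolution*, Canad. Math. Bull. 51 (2008).

[BP] H. Bercovici and V. Pata, *Stable laws and domains of attraction in free probability theory*, with an appendix by P. Biane, Ann. of Math. 149 (1999), 1023–1060.

[BV1] H. Bercovici and D. Voiculescu, *Lévy–Hinčin type theorems for multiplicative and additive free convolution*, Pacific J. Math. 153 (1992), 217–248.

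[BV2] H. Bercovici and D. Voiculescu, *Free convolution of measures with unbounded support*, Indiana Univ. Math. J. 42 (1993), 733–773.

[BW1] H. Bercovici and J.-C. Wang, *Limit theorems for free multiplicative convolutions*, Trans. Amer. Math. Soc. 360 (2008); arXiv:math/0612278.

[BW2] H. Bercovici and J.-C. Wang, *The asymptotic behavior of free additive convolution*, Oper. Matrices 2 (2008); arXiv:math/0612599.

[CG] G. P. Chistyakov and F. Götze, *Limit theorems in free probability theory. I*, Ann. Probab. 36 (2008); arXiv:math/0602219.

[DJW] E. Davis, D. Jekel and Z. Wang, *Tree convolution for probability distributions with unbounded support*, arXiv:2102.01214.

[F] U. Franz, *Boolean convolution of probability measures on the unit circle*, arXiv:math/0403243.

[GK] B. V. Gnedenko and A. N. Kolmogorov, *Limit Distributions for Sums of Independent Random Variables*, Addison-Wesley, 1954.

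[SH] C.-X. Soong and T. Hasebe, *Khintchine's limit theorem for monotone convolutions*, arXiv:2611.11968.

[SW] R. Speicher and R. Woroudi, *Boolean convolution*, Fields Inst. Commun. 12 (1997), 267–279.

[V] D. Voiculescu, *Multiplication of certain non-commuting random variables*, J. Operator Theory 18 (1987), 223–235.

[W] J.-C. Wang, *Limit laws for Boolean convolutions*, Pacific J. Math. 237 (2008), 349–371; arXiv:0707.3401.

Result numbers in [W], [BW1] and [BW2] refer to the arXiv versions.
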